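\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\bk}{\mathbf k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf DISCRETE MULTISCALE ANALYSIS FOR ALL TIMES:\\ WAVE PACKETS IN A BIATOMIC LATTICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a biatomic chain with quadratic forces, in discrete or continuous time. Its reduction to a Nonlinear Schr\"odinger equation is known formally in discrete time, and rigorously in continuous time on intervals of length $O(\ep^{-2})$, where $\ep$ is the amplitude. For nonresonant carriers we prove that every radiative envelope, of any size, describes an exact solution of the chain for all future times, with relative error $O(\ep)$ after an explicit correction of the phase. In the defocusing case this covers every Schwartz envelope.

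For each $p\ge3$ we then obtain a local, completely discrete Nonlinear Schr\"odinger equation which is valid for times $o(\ep^{-p})$, and we compute its error on the scale $\ep^{-p}$. With rapidly decreasing couplings the discrete equation is valid for all future times. The differential equation in general fails at times of order $\ep^{-3}$.
\end{abstract}

\section{INTRODUCTION}

Much of what is known about waves in anharmonic lattices comes from simpler equations which approximate them. The recurrence observed by Fermi, Pasta and Ulam (FPU) in 1955 \cite{fpu} was related ten years later to the Korteweg--de Vries equation \cite{zk}, which governs long waves. For modulated oscillations the same role is played by the Nonlinear Schr\"odinger equation (NLSE). In 1993 Campa et al.\ \cite{campa} derived it for a chain with two kinds of atoms and two kinds of bonds.

Multiscale methods which keep the reduced equation on a lattice were developed in \cite{lm,lp}, among other works. Cassatella Contra and Levi \cite{cl} applied one to the biatomic chain with discretized time and found a local, completely discrete NLSE. Their derivation is formal. It gives no error bound and no interval of validity.

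For chains in continuous time, error bounds were proved by Giannoulis and Mielke \cite{gm}, by Schneider \cite{s10} for the FPU system, and by Chirilus-Bruckner, Chong, Prill and Schneider \cite{ccps} for polyatomic chains. The last paper is the closest rigorous result to ours. These theorems concern packets of amplitude $\ep$ on intervals of length $O(\ep^{-2})$. Longer times have recently been studied for the Korteweg--de Vries approximation \cite{hj}. We know of no NLSE approximation theorem for an FPU chain with quadratic forces on an unbounded interval.

Here we prove such a theorem for the model of \cite{cl}, including its continuous time limit, and for envelopes which disperse (Theorem \ref{main}). It follows that a suitably chosen local discrete NLSE remains valid up to any prescribed power of $1/\ep$, long after the differential NLSE has failed (Theorem \ref{disc}). The envelope need not be small, but the initial data have to be prepared.

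Two difficulties come from the acoustic branch. The packet is coupled to long sound waves which are not confined to it, so that the expansion becomes nonlocal. These waves are also resonant with the carrier. Since the packet decays only like $t^{-1/2}$, a direct estimate would let errors grow like $\exp(C\sqrt t)$. We show that they grow at most like a power of $t$.

We use several known ideas. Solutions with prescribed long range asymptotics were constructed for the NLSE by Ozawa \cite{oz}, and from expansions of high order by Lindblad and Soffer \cite{ls}; see \cite{km} for recent results on large data. The use of the exact linear phase along rays is standard in modified scattering \cite{de,it}. Normal forms in the justification of the NLSE go back to Kalyakin \cite{ka}, and the idea of giving a different weight to the long wave part of the error is due to Schneider \cite{s98,s10}.

Section 2 presents the chain and its resonances. Section 3 sets up a multiscale calculus which is uniform in time, and Section 4 uses it to prove the approximation theorem. Section 5 treats the discrete NLSE and its continuum limit, and Section 6 contains some concluding remarks. Two auxiliary proofs are given in the Appendix.

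\section{THE MODEL}

\subsection{Equations of motion}

Let $x_n,y_n$ be the displacements of the atoms of masses $M_1,M_2$ in the $n$th molecule. The bond forces are $f_l(z)=k_lz+\ep\beta_lz^2$, with $k_1>k_2>0$. The chain of \cite{cl} is
\begin{equation}\label{chain}
\begin{aligned}
M_1\Delta_tx_n&=f_1(y_n-x_n)-f_2(x_n-y_{n-1}),\\
M_2\Delta_ty_n&=f_2(x_{n+1}-y_n)-f_1(y_n-x_n),
\end{aligned}
\end{equation}
where $\Delta_tx=(x(t+\tau)-2x(t)+x(t-\tau))/\tau^2$. The system is autonomous, and it is convenient to start the clock at $t_0=\ep^{-2}$, so that $t=t_0+m\tau$ with $m=0,1,\dots$. We write $z^+(t)=z(t+\tau)$ and $\delta z=(z^+-z)/\tau$. The step $\tau$ is fixed. The value $\tau=0$ is allowed: differences then mean derivatives, sums $\tau\sum_t$ mean integrals, and functions of $\tau$ are replaced by their limits.

We work with the scaled strains
\[
w_n=\ep\bigl(\sqrt{k_1}\,(y_n-x_n),\ \sqrt{k_2}\,(x_{n+1}-y_n)\bigr)^T .
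\]
Let $g(D)$ denote the convolution which multiplies $e^{ikn}$ by $g(k)$. Then
\begin{equation}\label{strain}
\Delta_tw+L(D)\bigl(w+Q(w,w)\bigr)=0,
\end{equation}
where $Q(w,w')_l=\beta_lk_l^{-3/2}w_lw'_l$ for $l=1,2$, and
\[
L=\Gamma\Gamma^*,\qquad
\Gamma(k)=\begin{pmatrix}-\sqrt{k_1/M_1}&\sqrt{k_1/M_2}\\ \sqrt{k_2/M_1}\,e^{ik}&-\sqrt{k_2/M_2}\end{pmatrix}.
\]
Conversely, a solution of (\ref{strain}) determines the displacements once $x_0(t)$ is given. If $x_0(t)$ is chosen to satisfy its own equation, all of (\ref{chain}) holds.

\subsection{Dispersion relation and resonances}

Put
\[
\Omega^2=\frac{(k_1+k_2)(M_1+M_2)}{M_1M_2},\qquad
\rho=\frac{4\sqrt{k_1k_2M_1M_2}}{(k_1+k_2)(M_1+M_2)}<1,\qquad
\vartheta(k)=\tfrac12\arcsin\bigl(\rho|\sin\tfrac k2|\bigr).
\]
The eigenvalues of $L(k)$ are $\sigma_-=\Omega^2\sin^2\vartheta<\sigma_+=\Omega^2\cos^2\vartheta$. Since $L_{11}>L_{22}$, the unit eigenvectors $e_\pm(k)$ can be fixed by making the first component of $e_+$ and the second of $e_-$ positive. They are then analytic and periodic, with $e_\pm(-k)=\bar e_\pm(k)$. The real sequences $u_i=e_i(D)^*w$ satisfy
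\begin{equation}\label{diag}
(\Delta_t+\sigma_i(D))u_i+\sigma_i(D)q_i=0,\qquad q_i=e_i(D)^*Q(w,w),\qquad i=\pm .
\end{equation}

Let $s(\nu)=4\tau^{-2}\sin^2(\tau\nu/2)$, so that $\Delta_t=-s(i\partial_t)$. We always assume $0\le\tau<\tau_o=2/\Omega$, the linear stability limit found in \cite{cl}. The acoustic and optical frequencies $\omega_-,\omega_+\in[0,\pi/\tau)$ are defined by $s(\omega_\pm)=\sigma_\pm$. The speed of sound is $c_s=\omega_-'(0+)$. Let $\Sigma$ be the set of all points $(k,\pm\omega_i(k))$, with wave numbers taken modulo $2\pi$ and frequencies modulo $2\pi/\tau$.

We choose either branch and write $\omega,\sigma,e$ for its data. We also choose $k_0\in[0,\pi]$ and set
\[
\omega_0=\omega(k_0),\quad \bk_0=(k_0,\omega_0),\quad e_0=e(k_0),\quad c=\omega'(k_0),\quad \mu=\tfrac12\omega''(k_0).
\]

\begin{definition}
The carrier $\bk_0$ is nonresonant if
\begin{itemize}
\item[\rm(N1)] $\omega_0\neq0$ and $\mu\ne0$;
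\item[\rm(N2)] $j\bk_0\notin\Sigma$ for all integers $j\ge2$;
\item[\rm(N3)] whenever $\bk$ and $\bk+\bk_0$ both belong to $\Sigma$, one of them is the origin.
\end{itemize}
\end{definition}

The following proposition is proved in Appendix A.1.

\begin{proposition}\label{nonres}
If $\omega_0\ne0$ then $|c|<c_s$. If $\rho<\sqrt3/2$ and $\tau<\sqrt3\,\tau_o/2$, then on both branches all carriers, apart from an at most countable set, are nonresonant.
\end{proposition}

The values $M_1=1$, $M_2=1.5$, $k_1=1$, $k_2=0.3$ used in \cite{campa,cl} give $\rho^2=576/845<3/4$ and $3\tau_o^2/4=18/13$. The proposition therefore applies to them for all $0\le\tau\le1$.

\section{MULTIPLE SCALES ON AN UNBOUNDED TIME INTERVAL}

\subsection{Slow variables and slowly varying functions}

We extend the index $n$ to a real variable $x$ and introduce
\[
X=\ep(x-ct),\quad T=\ep^2t,\quad \xi=\frac XT,\quad v=\frac xt=c+\ep\xi,\quad h=t^{-1/2},\quad r=\frac\ep T .
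\]
A dispersing packet has height $h$ and width $1/r$. Note that $r=hT^{-1/2}$ and $h^2=\ep r$. We write $\jb\xi=(1+\xi^2)^{1/2}$.

\begin{definition}
A family $f(X,T;\ep)$ of smooth functions on $T\ge1/2$ belongs to the localized class $\cL$ if
\[
|\partial_X^\alpha\partial_T^\beta f|\le C_{\alpha\beta l\eta}\,T^{-\alpha-\beta+\eta}\jb\xi^{-l}
\]
for all $\alpha,\beta,l\ge0$ and $\eta>0$, uniformly for small $\ep$. It belongs to $\cL_c$ if it also vanishes for $|\xi|\ge\ep^{-1/2}$. It belongs to the mean field class $\cM$ if the same bounds hold with $\jb{\ep\xi}^{-2/3}$ in place of $\jb\xi^{-l}$.
\end{definition}

A symbol such as $h^2\cL$ denotes the corresponding multiples, or an unspecified one of them. We have $\cL\subset\cM$, $\cM\cM\subset\cM$ and $\cM\cL_c\subset\cL_c$. In all three classes $\partial_x$ and $\partial_t$ gain a factor $r$, while $\partial_t+c\partial_x$ gains $h^2$. On the lattice,
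\begin{equation}\label{norms}
\|\jb\xi^{-1}\|_{\ell^2}\le C(\ep t)^{1/2},\qquad \|\jb{\ep\xi}^{-2/3}\|_{\ell^2}\le Ct^{1/2}.
\end{equation}
We regard elements $F$ of $\cL$ as functions of $(\xi,T)$, and $F_T$ means the derivative at fixed $\xi$. The class $\cL$ is equally described by the bounds $|\partial_\xi^\alpha(T\partial_T)^\beta F|\le CT^\eta\jb\xi^{-l}$ in these variables.

We fix a real cutoff $\chi=\chi(\ep^{1/2}\xi)$, equal to one for $|\xi|\le\frac12\ep^{-1/2}$ and to zero for $|\xi|\ge\ep^{-1/2}$. Then $\chi\cL\subset\cL_c$, and $(1-\chi)\cL\subset\ep^N\cL$ for every $N$.

\subsection{Lattice operators acting on modulated waves}

By (N1) the equation $\omega'(k)=v$ defines $k(v)$ near $k_0$ for $v$ near $c$. Functions of $k$ written without an argument are evaluated at $k(v)$. We use the phase
\[
\theta=t\varphi(v),\qquad \varphi(v)=k(v)v-\omega(k(v)),
\]
for which $\theta_x=k$, $\theta_t=-\omega$, $\theta_{xx}=1/(\omega''t)$ and $\theta_{tt}=v^2/(\omega''t)$. Its derivatives of order $l\ge2$ are $h^{2l-2}$ times smooth functions of $v$.

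All operators in (\ref{diag}) are built from shifts with rapidly decreasing coefficients. We apply them to terms $fe^{ij\theta}$, with $f\in\cL_c$ if $j\ne0$ and $f\in\cM$ if $j=0$, and expand each shift by Taylor's formula. Shifts longer than $t^{1/4}$ contribute less than any power of $h$. The result is an asymptotic series of differential expressions in $f$. Its first term is $f$ times the symbol at $(jk,j\omega)$, and the others gain at least a factor $r$. Products are expanded in the same way.

By (\ref{norms}), a sufficiently long truncation leaves an error $O(h^N)$ in $\ell^2$, for any given $N$. When we say that the amplitude of a harmonic lies in a class, we mean that all long truncations do.

\begin{lemma}\label{wkb}
If $F\in T^{-a}\cL_c$, $a\ge0$, then
\[
\bigl(\sigma(D)-s(i\partial_t)\bigr)(hFe^{i\theta})
=-s'(\omega)h^3e^{i\theta}\Bigl[iTF_T+\frac\mu TF_{\xi\xi}+rT^{-a}\cL_c\Bigr].
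\]
\end{lemma}

\begin{proof}
Let $f=hF$. Up to terms which gain $r^3$, $rh^2$ or $h^4$, hence at least $rh^2$, the amplitude on the left is
\[
(\sigma-s)f-i\sigma'f_x-is'f_t-\tfrac i2(\sigma''\theta_{xx}-s''\theta_{tt})f-\tfrac12(\sigma''f_{xx}-s''f_{tt}).
\]
From $\sigma=s(\omega)$ we get $\sigma'=s'v$ and $\sigma''=s''v^2+s'\omega''$. The expression becomes
\[
-is'\Bigl(f_t+vf_x+\frac f{2t}\Bigr)-\tfrac12s'\omega''f_{xx}-\tfrac12s''(v^2f_{xx}-f_{tt}).
\]
The first bracket is $h^3TF_T$, and $f_{xx}=h^3F_{\xi\xi}/T$. Replacing $\omega''$ by $2\mu$ and $v^2$ by $c^2$ produces terms which gain $\ep r^2=rh^2$. Finally $c^2\partial_x^2-\partial_t^2=(c\partial_x-\partial_t)(c\partial_x+\partial_t)$ also gains $rh^2$.
\end{proof}

\subsection{Long waves}

We invert $\partial_t\pm c_s\partial_x$ from the future, setting
\[
I_\pm g(x,t)=-\int_t^\infty g(x\pm c_s(t'-t),t')\,dt',\qquad \cW=\frac{c_s}2(I_--I_+)\partial_x .
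\]
With $\Box=\partial_t^2-c_s^2\partial_x^2$ we have
\begin{equation}\label{box}
\Box\cW=c_s^2\partial_x^2,\qquad \Box(I_-+I_+)=2\partial_t,\qquad \Box(I_--I_+)=2c_s\partial_x .
\end{equation}

\begin{lemma}\label{long}
Let $a\ge1$.
\begin{itemize}
\item[\bf a)] $I_\pm$ maps $T^{-a-1}\cM$ into $\ep^{-2}T^{-a}\cM$, and $T^{-a-1}\cL$ into $\ep^{-1}T^{-a}\cM$.
\item[\bf b)] If $f\in T^{-a}\cL$, then $\cW f=-c_s^2(c_s^2-c^2)^{-1}f+\ep T^{-a}\cM$.
\item[\bf c)] If $f=t^{-1}g(v)$ with $g\in C_0^\infty(-c_s,c_s)$, then $\cW f=-c_s^2(c_s^2-v^2)^{-1}f$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf a)} The derivatives in $(X,T)$ commute with $I_\pm$, so it suffices to bound the function itself. On the line of integration $\ep\xi(t')=d+y/t'$, where $d=\pm c_s-c\ne0$ and $y=x\mp c_st$. Hence $\jb{\ep\xi(t)}\le C(t'/t)\jb{\ep\xi(t')}$, and for small $\eta$
\[
|I_\pm g|\le C\ep^{-2}T^{-a+\eta}\jb{\ep\xi}^{-2/3}\int_t^\infty\Bigl(\frac t{t'}\Bigr)^{a-2/3-\eta}\jb{\xi(t')}^{-l}\,\frac{dt'}{t'} .
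\]
Here $l=0$ in the first case and $l=2$ in the second. The integral is always bounded. For $l=2$, the part where $|d+y/t'|\ge|d|/2$ is $O(\ep^2)$. On the rest $|y/t'|\ge|d|/2$, so that $dt'/t'\le C\ep|d\xi|$, and this part is $O(\ep)$.

{\bf b)} We have $(\pm c_s-c)I_\pm\partial_xf=f-I_\pm(\partial_t+c\partial_x)f$, and $(\partial_t+c\partial_x)f\in\ep^2T^{-a-1}\cL$. Now apply a).

{\bf c)} Direct differentiation gives $(\partial_t\pm c_s\partial_x)\bigl(f/(\pm c_s-v)\bigr)=\partial_xf$. Integrate this along the characteristics.
\end{proof}

\subsection{Radiative envelopes}

Let $\gamma_0$ be real. The substitution $A=T^{-1/2}e^{iX^2/(4\mu T)}B(\xi,T)$ transforms the NLSE
\begin{equation}\label{nls}
i\partial_TA(X,T)+\mu\,\partial_X^2A(X,T)=\gamma_0|A|^2A
\end{equation}
into
\begin{equation}\label{lens}
iTB_T+\frac\mu TB_{\xi\xi}=\gamma_0|B|^2B .
\end{equation}

\begin{definition}
A solution $A$ of (\ref{nls}) is radiative, with profile $W$, if $W(\xi)$ is a Schwartz function and $B-We^{-i\gamma_0|W|^2\log T}\in T^{-1}\cL$.
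\end{definition}

For such a solution $|B|+|TB_T|\le C_l\jb\xi^{-l}$ for every $l$, with no factor $T^\eta$. The next lemma collects facts about the NLSE in the spirit of \cite{ls,dz}. Its proof is in Appendix A.2.

\begin{lemma}\label{env}
\begin{itemize}
\item[\bf a)] Let $A$ be radiative, $a>|\gamma_0|\sup|B|^2$ and $F\in T^{-a}\cL$. Then the equation
\[
iTb_T+\frac\mu Tb_{\xi\xi}-\gamma_0|B|^2b-2\gamma_0B\re(\bar Bb)=F
\]
has a solution $b\in T^{-a}\cL$.
\item[\bf b)] Every Schwartz function is the profile of a radiative solution.
\item[\bf c)] If $\mu\gamma_0>0$, every solution with Schwartz initial data is radiative.
\end{itemize}
\end{lemma}

We shall use one explicit formula repeatedly. Let $V=V(\xi)$, let $\gamma(\xi)$ be real, and put $E=e^{-i\gamma|V|^2\log T}$ and $JF=-\int_T^\infty F(\xi,T')\,dT'/T'$. Let $\cK$ be a linear operator, possibly nonlocal, which maps real functions to real functions. Then
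\begin{equation}\label{ode}
iTb_T-\gamma|V|^2b-VE\,\cK[\re(\bar V\bar Eb)]=F
\end{equation}
is solved by
\begin{equation}\label{odesol}
b=E\bigl(b_1-iJ(V\cK[\re(\bar Vb_1)])\bigr),\qquad b_1=-iJ(\bar EF).
\end{equation}
Indeed, the second term in the bracket is $iV$ times a real function, so it does not contribute to $\re(\bar V\bar Eb)$.

\section{MULTISCALE REDUCTION OF THE CHAIN FOR ALL TIMES}

\subsection{The approximation theorem}

Define the coupling coefficients
\[
H_i(k)=e_i(2k)^*Q(e,e),\qquad G_i(k)=e_i(0)^TQ(e,\bar e)\in\mathbb R,\qquad
\lambda(k)=\frac{\sigma}{s'(\omega)}=\frac{\tan(\tau\omega/2)}\tau,
\]
and, for $k$ near $k_0$, the real functions
\begin{equation}\label{gamma}
\gamma_1=\lambda\Bigl(2\sum_{i=\pm}\frac{\sigma_i(2k)|H_i|^2}{s(2\omega)-\sigma_i(2k)}-4G_+^2\Bigr),\qquad
\gamma=\gamma_1-\frac{4\lambda c_s^2G_-^2}{c_s^2-\omega'(k)^2}.
\end{equation}
From now on $\gamma_0=\gamma(k_0)$. Given a radiative solution of (\ref{nls}), we set
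\begin{equation}\label{Phi}
B_\ep=\chi B\exp\bigl(-i(\gamma\chi^2-\gamma_0)|W|^2\log T\bigr),\qquad \Phi=hB_\ep e^{i\theta}.
\end{equation}
Thus $|\Phi|=\ep|\chi A|$. Apart from the negligible cutoff, $\Phi$ is the usual packet $\ep Ae^{i(k_0n-\omega_0t)}$ with a corrected phase. Its $\ell^2$ norm is $\ep^{1/2}(\|W\|_{L^2}+o(1))$, uniformly in $t$.

\begin{theorem}\label{main}
Let $0\le\tau<\tau_o$, let the carrier be nonresonant, and let $A$ be any radiative solution of (\ref{nls}). There is $C$ such that, for all small $\ep$, the chain (\ref{chain}) has a solution which satisfies, for all $t\ge t_0$,
\begin{equation}\label{est}
\|w(t)-2\re(e_0\Phi(t))\|_{\ell^2}\le C\ep^{3/2},\qquad
\|w(t)-2\re(e_0\Phi(t))\|_{\ell^\infty}\le C\ep\,t^{-1/2}.
\end{equation}
Moreover, for every $p>2$ there is $M$ with the following property. If $\ep$ is small and the initial strains and velocities are changed by at most $\ep^M$ in $\ell^2$, the first estimate still holds for $t_0\le t\le\ep^{-p}$, with $C+1$ in place of $C$.
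\end{theorem}

In discrete time, velocities are backward difference quotients. To prove the theorem we construct approximate solutions whose residual decays like any prescribed power of $t$. We then show that the linearized chain amplifies errors by at most a fixed power.

\subsection{Construction of the expansion}

We look for finite sums $u_i=\sum_ju_i^{(j)}e^{ij\theta}$ with $u_i^{(-j)}=\bar u_i^{(j)}$. The harmonics of the left hand side of (\ref{diag}) are of three kinds. The \emph{carrier} component has $j=\pm1$ on the chosen branch. The \emph{sound} component has $j=0$ and $i=-$. We call all other components \emph{algebraic}. By (N2) and $\sigma_+>\sigma_-$, the symbols $\sigma_i(jk)-s(j\omega)$ of any finite set of algebraic components stay away from zero on $|v-c|\le\ep^{1/2}$ when $\ep$ is small.

Let $r_N=rh^N$. An approximation has \emph{order} $N$ if the components of its residual lie in the following classes:
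\begin{equation}\label{order}
\begin{array}{ll}
\text{algebraic:}& h^2r_N\cL_c\quad(h^2r_N\cM\text{ if }j=0),\\[2pt]
\text{carrier:}& h^3r_N\cL_c,\\[2pt]
\text{sound:}& \partial_x^2(h^2r_N\cL)+\partial_x(h^4r_N\cM)+\partial_t(h^4r_N\cM).
\end{array}
\end{equation}

\subsubsection{The leading terms}

Write $B_\ep=YB$, where $Y$ is the product of the cutoff and the exponential in (\ref{Phi}). Multiplication by $Y-1$ or by $\gamma\chi^2-\gamma_0$ maps $\cL$ into $\ep\cL$. Hence $B_\ep-B\in\ep\cL$, and (\ref{lens}) gives
\begin{equation}\label{Beps}
\Bigl(iT\partial_T+\frac\mu T\partial_\xi^2-\gamma|B_\ep|^2\Bigr)B_\ep
=\frac\mu T[\partial_\xi^2,Y]B+(\gamma\chi^2-\gamma_0)(|W|^2-|B|^2)B_\ep\in r\cL_c .
\end{equation}
Also $B_\ep=VE+T^{-1}\cL_c$, where $V=\chi W$ and $E=e^{-i\gamma|V|^2\log T}$.

We take $hB_\ep$ as the carrier amplitude. The leading parts of $q_i^{(2)}$ and $q_i^{(0)}$ are then $H_ih^2B_\ep^2$ and $2G_ih^2|B_\ep|^2$. We balance them by
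\begin{equation}\label{second}
u_i^{(2)}=\frac{\sigma_i(2k)H_i\,h^2B_\ep^2}{s(2\omega)-\sigma_i(2k)},\qquad
u_+^{(0)}=-2G_+h^2|B_\ep|^2,\qquad u_-^{(0)}=\cW\bigl(2G_-h^2|B_\ep|^2\bigr).
\end{equation}
We split $|B_\ep|^2=|V|^2+T^{-1}\cL_c$ and apply parts c) and b) of Lemma \ref{long} to the two pieces. This gives
\begin{equation}\label{mean}
u_-^{(0)}=-\frac{2c_s^2G_-}{c_s^2-v^2}\,h^2|B_\ep|^2+h^2r\cM .
\end{equation}
Up to $h^3r\cL_c$, the carrier component of $q$ is
\[
2\sum_{i=\pm}\bigl(\bar H_iu_i^{(2)}h\bar B_\ep+G_iu_i^{(0)}hB_\ep\bigr)=\lambda^{-1}\gamma h^3|B_\ep|^2B_\ep+h^3r\cL_c .
\]
By Lemma \ref{wkb} and (\ref{Beps}), the carrier residual lies in $h^3r\cL_c$.

The algebraic residuals of size $h^3$ are smooth functions of $v$ times $h^3B_\ep^3$ (for $j=3$) or $h^3|B_\ep|^2B_\ep$ (for $j=1$ on the other branch). We cancel them by adding amplitudes of the same form. Since $h^2=\ep r$, all remaining algebraic terms have the size $h^2r$, and the class of the carrier residual is unchanged.

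Finally $q_-^{(0)}=2G_-h^2|B_\ep|^2+h^2r\cL+h^4\cM$. The expansions of $\Delta_t-\partial_t^2$ and $\sigma_-(D)+c_s^2\partial_x^2$ begin with fourth derivatives. By (\ref{box}) the sound residual is therefore as in (\ref{order}) with $N=0$. We have obtained an approximation of order $0$.

\subsubsection{The linearized amplitude equation}

If $B_\ep$ is changed by $b$, and (\ref{second}) is changed accordingly, the carrier equation is governed to first order by
\begin{equation}\label{Leps}
\begin{gathered}
S_\ep b=iTb_T+\frac\mu Tb_{\xi\xi}-\gamma|B_\ep|^2b-B_\ep\,\cK[\re(\bar B_\ep b)],\\
\cK f=2\gamma_1f+8\lambda G_-h^{-2}\cW(G_-h^2f).
\end{gathered}
\end{equation}
The operator $\cK$ is real. By Lemma \ref{long} b),
\begin{equation}\label{Kloc}
(\cK f-2\gamma_0f)\,\cL_c\subset\ep T^{-a}\cL_c\qquad\text{for }f\in T^{-a}\cL_c,\ a\ge1 .
\end{equation}
Its nonlocal part is small in $\ep$ but gains no decay in $T$. We therefore have to keep it when we solve for large times.

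\begin{lemma}\label{solve}
For $a\ge1$ and $F\in T^{-a}\cL_c$ there is $b\in T^{-a}\cL_c$ with $S_\ep b-F\in rT^{-a}\cL_c$.
\end{lemma}

\begin{proof}
Formula (\ref{odesol}) gives an element of $T^{-a}\cL_c$ which solves (\ref{ode}). The operator $S_\ep$ differs from the one in (\ref{ode}) by terms which gain $T^{-1}$. After finitely many repetitions we are left with a right hand side $F'\in T^{-a'}\cL_c$, where $a'\ge a+1$ and $a'>|\gamma_0|\sup|B|^2$.

Let $b'$ be the solution given by Lemma \ref{env} a) for $F'$. By (\ref{Kloc}), $B_\ep-B\in\ep\cL$ and $(1-\chi)\cL\subset\ep\cL$, we have $S_\ep(\chi b')-F'\in\ep T^{-a'}\cL_c\subset rT^{-a}\cL_c$.
\end{proof}

\subsubsection{From order $N$ to order $N+1$}

Suppose we have an approximation of order $N$. Suppose also that it differs from that of order $0$ by $hr\cL_c$ in the carrier amplitude, and by $h^2r\cL_c$ or $h^2r\cM$ in the others. The two steps below preserve this property.

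{\bf a)} We divide each algebraic residual by its symbol and subtract the result from the corresponding amplitude. We cancel the sound residual by inverting $\Box$ with (\ref{box}). By Lemma \ref{long} and $\ep^{-2}T=h^{-2}$, this changes $u_-^{(0)}$ by $h^2r_N\cM$. All these corrections have the size $h^2r_N$.

In the algebraic components the new linear errors gain a factor $r$, and the new products gain a factor $h$. In the sound component the new linear errors are first derivatives of elements of $r^3h^2r_N\cM$. Products of oscillating terms contribute $\partial_x^2(h^3r_N\cL)$ to it. Products of mean terms contribute $\partial_x^2(h^4r_N\cM)\subset\partial_x(h^5r_N\cM)$. Thus the algebraic and sound residuals have order $N+1$. The carrier residual changes by $h^3r_N\cL_c$, so it can be written as $s'(\omega)h^3F$ with $F\in r_N\cL_c$.

{\bf b)} Since $r_N=\ep^{N+1}T^{-1-N/2}$, Lemma \ref{solve} gives $b\in r_N\cL_c$ with $S_\ep b-F\in rr_N\cL_c$. We add $hb$ to the carrier amplitude. To the second and zeroth harmonics we add the expressions (\ref{second}), with $B_\ep^2$ replaced by $2B_\ep b$ and $|B_\ep|^2$ by $2\re(\bar B_\ep b)$.

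These additions cancel the leading part of the products of $hb$ with $hB_\ep$ and its conjugate. All other new terms in the algebraic and sound components have the sizes listed in a), so these components keep order $N+1$. By Lemma \ref{wkb}, (\ref{mean}) and (\ref{Leps}), the carrier residual becomes
\[
s'(\omega)h^3(F-S_\ep b)+h^4r_N\cL_c\subset h^3r_{N+1}\cL_c .
\]
This completes the induction.

\subsubsection{Properties of the approximation}

Let $\Psi_N=\sum_ie_i(D)u_i$ be the approximation of order $N$, and let $\mathrm{Res}_N$ be its residual in (\ref{strain}). From (\ref{norms}) and (\ref{order}),
\begin{equation}\label{res}
\|\mathrm{Res}_N(t)\|_{\ell^2}\le C_Nt^{-N/2}.
\end{equation}
Moreover $\Psi_N$ satisfies (\ref{est}). Indeed $|(e-e_0)hB_\ep|\le C\ep h\jb\xi^{-1}$. The other terms of $\Psi_N-2\re(e_0\Phi)$ have amplitudes in $h^2\cL$ or $h^2r\cM$, and (\ref{norms}) applies.

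Let $\psi=hFe^{i\theta}$, with $F=B_\ep+r\cL_c$, be the whole carrier term. Put $\Lambda(\nu)=(e^{-i\tau\nu}-1)/\tau$. Let $\chi_1(k)$ be a fixed smooth periodic cutoff with small support, equal to one near $k_0$. The following hold in $\ell^\infty$.
\begin{itemize}
\item[(P1)] $\psi=O(h)$, $\psi=\chi_1(D)\psi+O(h^3)$, and $\delta\psi=(\chi_1\Lambda(\omega))(D)\psi+O(h^3)$.
\item[(P2)] $\psi_{n+l+1}\bar\psi_{n+1}-\psi_{n+l}\bar\psi_n=O(\jb l\,h^3)$.
\item[(P3)] Up to $O(h^3)$, $\Psi_N$ is a sum of linear and quadratic expressions in the shifts of $\psi$ and $\bar\psi$, with fixed, rapidly decreasing coefficients.
\end{itemize}
For the last part of (P1), expand as in Lemma \ref{wkb} with $f=hF$. The term of order zero cancels. The first derivatives combine to a multiple of $f_t+vf_x=h^3(TF_T-F/2)$, and $F$ and $TF_T$ are bounded. The rest is $O(h^3+hr^2T^\eta)=O(h^3)$.

Property (P2) follows from $F_x=O(rT^\eta)=O(h)$ and $\theta_{xx}=O(h^2)$. For (P3) use (\ref{second}) and (\ref{mean}), together with
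\[
g(k(v))h^2B_\ep^2e^{2i\theta}=\psi\,g(D)\psi+O(h^3),\qquad g(k(v))h^2|B_\ep|^2=\bar\psi\,g(D)\psi+O(h^3)
\]
for smooth periodic $g$.

Each step of the induction only adds terms to those already chosen. After the first step the added terms carry an extra factor $h\le\ep$. Hence \emph{the constants in (P1)--(P3) can be taken independent of $N$, provided that $\ep\le\ep_0(N)$.}

\subsection{The linearized chain}

Let $\pi$ be the vector of backward velocities multiplied by $\ep\sqrt{M_l}$. The chain reads $\delta\pi=-\Gamma^*(w+Q(w,w))$, $\delta w=\Gamma\pi^+$. Its linearization at $\Psi$, for a perturbation $z=(R,\pi)$, is
\begin{equation}\label{lin}
\delta z=\cA z+Pz,\qquad
\cA=\begin{pmatrix}-\tau L&\Gamma\\-\Gamma^*&0\end{pmatrix},\qquad
Pz=\cA\begin{pmatrix}2Q(\Psi,R)\\0\end{pmatrix}.
\end{equation}
For $P=0$ the flow conserves $\|z\|^2=\|R\|_{\ell^2}^2+\|\pi\|_{\ell^2}^2-\tau\re\jb{\Gamma\pi,R}$. This norm is equivalent to that of $\ell^2$, because $\tau\|\Gamma\|=\tau\Omega<2$.

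The eigenvalues of $\cA(k)$ are $\Lambda(\nu_a(k))$, where $\nu_a$ runs over $\pm\omega_\pm$. They are simple for $k\ne0$. Near $k=0$ we label the acoustic ones by the analytic functions $\pm\operatorname{sgn}(k)\omega_-(k)$. On the two dimensional acoustic subspace $\cA(0)$ vanishes, since the flow is isometric. There $\cA(k)/k$ is analytic, with distinct eigenvalues $\mp ic_s$ at $k=0$. Hence all spectral projections $\Pi_a(k)$ are locally smooth.

\begin{lemma}\label{growth}
Suppose $\Psi$ satisfies (P1)--(P3). There is $K$, depending only on the chain, the carrier and the constants in (P1)--(P3), such that for small $\ep$ the propagator of (\ref{lin}) obeys
\[
\|U(t,t')\|\le K\,(t')^{1/2}\max(t/t',t'/t)^K,\qquad t,t'\ge t_0 .
\]
\end{lemma}

\begin{proof}
We say that an operator has degree $j$ if it is a sum of shifts of $z$, multiplied by $j$ shifted factors $\psi$ or $\bar\psi$, with rapidly decreasing constant matrix coefficients. Its norm is $O(h^j)$. It has a smooth symbol, which depends on the wave numbers $p_1,\dots,p_j$ of the factors and on the wave number $k$ of $z$. By (P1), up to $O(h^3)$ only the values with $p_l$ near $k_0$ (for $\psi$) or near $-k_0$ (for $\bar\psi$) matter. By (P3), $P=P_1+P_2+O(h^3)$, with $P_j$ of degree $j$.

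For an operator $N$ of degree $j$ we have
\[
(\delta-\cA)(Nz)=(\cH N+N^+P)z,\qquad \cH N=\delta N+N^+\cA-\cA N .
\]
Let $p=\sum p_l$ and $\nu=\sum\pm\omega(p_l)$, with the lower sign for the factors $\bar\psi$. By (P1), up to an error $O(h^3)$, the map $\cH$ multiplies the block $\Pi_b(k+p)N\Pi_a(k)$ of the symbol by
\begin{equation}\label{div}
\Lambda(\nu+\nu_a(k))-\Lambda(\nu_b(k+p)).
\end{equation}
We can thus solve equations for $N$ block by block, using a partition of unity in $k$.

Let $\Pi_{ac}(k)$ be the sum of the two acoustic projections. Take cutoffs $\chi_0,\tilde\chi_0$ with small supports, such that $\chi_0=1$ near $k=0$ and $\tilde\chi_0=1$ near the support of $\chi_0$. Put $\Pi=(\chi_0\Pi_{ac})(D)$ and $\tilde\Pi=(\tilde\chi_0\Pi_{ac})(D)$. The support of $\chi_1$ is chosen after these, and is much smaller.

{\bf a)} \emph{Terms of degree one.} Consider the factor $\psi$; the factor $\bar\psi$ is symmetric. By (N3) and compactness, (\ref{div}) stays away from zero except in two situations.

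In the first, the output is acoustic with $q=k+p$ near $0$, and the input is near $-\bk_0$. Then (\ref{div}) is a nonvanishing smooth multiple of
\[
\omega(p)-\omega(p-q)-\nu_b(q)=q\,g(p,q),\qquad g(k_0,0)=c\mp c_s\ne0,
\]
with $g$ smooth. The factor $\cA$ on the left of $P$ gives this block of $P_1$ the factor $\Lambda(\nu_b(q))$, which vanishes at $q=0$. The quotient is therefore smooth.

In the second, the input is acoustic with $k$ near $0$, and the output is near $\bk_0$. We keep this block, cut off to the region where $\chi_0(k)=1$.

We obtain operators $N_1$ and $Z$ of degree one such that
\[
\cH N_1+P_1=Z+O(h^3),\qquad Z=Z\Pi,\qquad \Pi Z=0 .
\]
The last identity holds because $\bk_0$ is not the origin. For $z_1=z+N_1z$ it follows that
\begin{equation}\label{z1}
(\delta-\cA)z_1=Z\Pi z+\tilde Pz+O(h^3)z,
\end{equation}
where $\tilde P=P_2+N_1^+P_1+O(h^3)$ can be taken of degree two.

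{\bf b)} \emph{Terms of degree two with long wave output.} Write $\tilde P=P'+P''$, where $P'$ contains the products $\psi\bar\psi$ and $P''$ contains $\psi\psi$ and $\bar\psi\bar\psi$. For $\Pi P''$ the divisor (\ref{div}) does not vanish, since $2\bk_0\notin\Sigma$. For $\Pi P'(1-\tilde\Pi)$ the input is optical with $k$ near $0$, and the divisor is close to $\Lambda(\pm\omega_+(0))\neq0$. Hence there is $N_2$ of degree two with
\[
\cH N_2+\Pi\tilde P=\Pi P'\tilde\Pi+O(h^3).
\]
By (P2), the commutator of $P'$ with the scalar convolution $\chi_0(D)$ is $O(h^3)$. Since $\Pi=\tilde\Pi\chi_0(D)$, this gives $\Pi P'\tilde\Pi=\tilde\Pi P'\Pi+O(h^3)$. As $\Pi$ commutes with $\cA$, the sequence $z_0=\Pi z_1+N_2z$ satisfies
\begin{equation}\label{z0}
(\delta-\cA)z_0=O(h^2)\Pi z+O(h^3)z .
\end{equation}

{\bf c)} \emph{The weighted norm.} Put $\mathcal E=\|z_1\|+t^{1/2}\|z_0\|$. Both $z_1-z$ and $z_0-\Pi z$ are $O(h)z$, so $\mathcal E$ is comparable with $\|z\|+t^{1/2}\|\Pi z\|$. In particular $\|\Pi z\|\le Ch\mathcal E$. The right hand side of (\ref{z1}) is then $O(h^2\mathcal E)$, and that of (\ref{z0}) is $O(h^3\mathcal E)$. The free flow is isometric, so $|\delta\mathcal E|\le C\mathcal E/t$. Gronwall's inequality, in either direction of time, completes the proof.
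\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $K$ be the constant of Lemma \ref{growth} for $\Psi=\Psi_N$. It does not depend on $N$. Put $a=K+3$ and fix $N\ge2a+6$. By (\ref{res}), the sum $g(t)=\tau\sum_{t'>t}\mathrm{Res}_N(t')$ is $O(t^{-a-2})$ in $\ell^2$. Suppose that $z=(R,\pi)$ solves
\[
\delta z=(\cA+P)z+\mathcal G(z),\qquad
\mathcal G(z)=\begin{pmatrix}g\\0\end{pmatrix}+\cA\begin{pmatrix}Q(R,R)\\0\end{pmatrix}.
\]
Eliminating $\pi$ shows that $w=\Psi_N+R$ solves (\ref{strain}). We obtain $z$ as a fixed point of
\[
z(t)=-\tau\sum_{t'\ge t}U(t,t'+\tau)\,\mathcal G(z)(t')
\]
among the real sequences with $\sup_{t\ge t_0}t^a\|z(t)\|\le1$. Since $\ell^2$ is an algebra, the right hand side is bounded by
\[
C\int_t^\infty (t')^{1/2}(t'/t)^K\bigl((t')^{-a-2}+(t')^{-2a}\bigr)\,dt'\le Ct^{-a-1/2}\le C\ep\,t^{-a}.
\]
The same estimate gives a Lipschitz constant $O(\ep)$. The fixed point therefore exists for small $\ep$. Since $\Psi_N$ satisfies (\ref{est}), so does $w$.

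Since $R=O(h^3)$, Lemma \ref{growth} also applies with $\Psi=w$. For $t,t'\le\ep^{-p}$ it gives $\|U(t,t')\|\le C\ep^{-p(K+1)}$. Let $d(t)$ be the largest distance, up to time $t$, between this solution and the perturbed one. Duhamel's formula gives
\[
d\le C\ep^{-p(K+1)}\bigl(\ep^M+\ep^{-p}d^2\bigr).
\]
Take $M>2p(K+1)+p$. Induction on $m$, or continuity if $\tau=0$, yields $d\le2C\ep^{M-p(K+1)}\le\ep^2$. This proves the last assertion. \qed

\section{THE DISCRETE NLSE AND ITS CONTINUUM LIMIT}

\subsection{Equations on a fixed slow lattice}

The reduced equation of \cite{cl} has constant coefficients and a mesh of order one in the slow variables. By Theorem \ref{main}, for bounded $T$ the envelope of the chain converges to $A$. No equation of that kind holds exactly in this limit.

\begin{proposition}\label{nogo}
Let $A\ne0$ be radiative and $d_1,d_2>0$. The samples $A(jd_1,1+ld_2)$ satisfy no difference equation on a finite stencil, with constant coefficients, which consists of a nonzero complex linear part and a polynomial in $A,\bar A$ with terms of degree at least two.
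\end{proposition}

\begin{proof}
Let $\sum c_{jl}A(X+jd_1,T+ld_2)$ be the linear part. Divide the equation by $A(X,T)$. Let $T\to\infty$ on the lattice with $X/T\to2\mu\kappa$, where $W(2\mu\kappa)\ne0$. The nonlinear terms tend to zero, and we find $\sum c_{jl}e^{i(jd_1\kappa-ld_2\mu\kappa^2)}=0$ for an interval of $\kappa$. These exponentials are linearly independent, so all $c_{jl}$ vanish.
\end{proof}

\subsection{A discrete NLSE with an error bound}

We keep the central time difference of \cite{cl}, but pose the envelope equation on the lattice of the chain:
\begin{equation}\label{dnls}
i\,\frac{a_{n,m+1}-a_{n,m-1}}{2\tau}=\sum_l\mathsf d_l\,a_{n+l,m}+\sum_l\mathsf g_l\,|a_{n+l,m}|^2a_{n+l,m}.
\end{equation}
The symbols $\mathsf d(\kappa)=\sum\mathsf d_le^{il\kappa}$ and $\mathsf g(\kappa)=\sum\mathsf g_le^{il\kappa}$ are assumed smooth, real and independent of $\ep$. We also assume $\tau\max|\mathsf d|<1$ and $\mathsf g(0)=\gamma_0$. Define
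\[
\nu(\kappa)=\frac{\arcsin(\tau\mathsf d(\kappa))}\tau,\qquad
\tilde\omega(k_0+\kappa)=\omega_0+\nu(\kappa),\qquad
\tilde\gamma(k_0+\kappa)=\frac{\mathsf g(\kappa)}{\cos\tau\nu(\kappa)} .
\]
We say that (\ref{dnls}) has \emph{contact} $p\ge3$ if
\[
\tilde\omega(k)-\omega(k)=\alpha(k-k_0)^p+O(|k-k_0|^{p+1})
\]
for some $\alpha$. It has \emph{full contact} if $\tilde\omega=\omega$ and $\tilde\gamma=\gamma$ near $k_0$.

Full contact is obtained by multiplying the functions
\[
\tau^{-1}\sin\tau(\omega(k_0+\kappa)-\omega_0),\qquad \gamma(k_0+\kappa)\cos\tau(\omega(k_0+\kappa)-\omega_0)
\]
by a cutoff with small support, and taking the results as $\mathsf d$ and $\mathsf g$. Any finite contact $p$ is attained by a \emph{local} equation, with finitely many $\mathsf d_l$ and the on-site nonlinearity $\gamma_0|a|^2a$. To see this, take a long Fourier partial sum of the symbol $\mathsf d$ just defined. Then restore its Taylor coefficients at $0$ by adding small multiples of $\sin^j\kappa$, $0\le j<p$.

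\begin{theorem}\label{disc}
Let $w$ be the solution of Theorem \ref{main}, and let (\ref{dnls}) have contact $p$. For small $\ep$, equation (\ref{dnls}) has a solution, defined for all $m\ge0$, whose relative error
\[
\mathcal D(t)=\ep^{-1/2}\bigl\|w(t)-2\re\bigl(e_0\,a_{n,m}e^{i(k_0n-\omega_0t)}\bigr)\bigr\|_{\ell^2}
\]
has the following properties.
\begin{itemize}
\item[\bf a)] $\mathcal D(t)\le C\bigl(\ep+\ep\log(\ep^2t)+\ep^pt\bigr)$ for all $t\ge t_0$.
\item[\bf b)] If $\ep\to0$ and $\ep^pt\to t_*\in(0,\infty)$, then
\[
\mathcal D(t)^2\longrightarrow8\int|W(\xi)|^2\sin^2\Bigl(\frac{\alpha t_*}2\Bigl(\frac\xi{2\mu}\Bigr)^p\Bigr)d\xi .
\]
\item[\bf c)] In the case of full contact, $\mathcal D(t)\le C\ep$ for all $t\ge t_0$.
\end{itemize}
\end{theorem}

Thus the approximation is valid for $t=o(\ep^{-p})$. If $\alpha\ne0$ and $W\ne0$, it fails on the scale $\ep^{-p}$.

\begin{proof}
Define $\tilde\varphi$, $\tilde\theta$ and $\tilde\Phi$ as before, using $\tilde\omega$, $\tilde\gamma$ and the same $B$. This is possible because $c$, $\mu$ and $\gamma_0$ are unchanged. Let $\theta_0=k_0x-\omega_0t$ and insert $a=hFe^{i(\tilde\theta-\theta_0)}$ in (\ref{dnls}). The proof of Lemma \ref{wkb} applies with $\mathsf d$ and $\tau^{-1}\sin\tau\nu$ in place of $\sigma$ and $s$. The residual has a single harmonic, with amplitude
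\[
h^3\cos(\tau\nu)\Bigl[iTF_T+\frac\mu TF_{\xi\xi}-\tilde\gamma|F|^2F+r\cL_c\Bigr].
\]
We start from the analogue of (\ref{Beps}) and apply Lemma \ref{solve} repeatedly, with $\cK=2\tilde\gamma$. Each step gains a factor $r$, so the residual can be made to decay like any power of $t$.

The linear part of (\ref{dnls}) conserves, for each Fourier mode,
\[
|\hat a_m|^2+|\hat a_{m-1}|^2+2\tau\mathsf d\,\operatorname{Im}(\bar{\hat a}_{m-1}\hat a_m).
\]
This form is uniformly positive because $\tau\max|\mathsf d|<1$. For $\tau=0$ we use the $\ell^2$ norm. The linearized cubic term is $O(1/t)$, with a constant independent of the number of steps when $\ep$ is small. The propagator therefore grows at most like a fixed power. The contraction argument of Section 4.4 gives a global solution with $\|ae^{i\theta_0}-\tilde\Phi\|_{\ell^2}\le C\ep^{3/2}$.

With full contact $\tilde\Phi=\Phi$ for small $\ep$, which proves c). In general $\tilde\Phi=\Phi e^{i\Theta}$. Since $\varphi(v)$ is the stationary value of $kv-\omega(k)$, and $k(v)-k_0=\ep\xi/2\mu+O(\ep^2\xi^2)$, we have on the support of $\Phi$
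\[
\Theta=-\alpha\,\ep^pt\,(\xi/2\mu)^p+O(t|\ep\xi|^{p+1})+O(\ep|\xi|\log T).
\]
Together with $|B_\ep|\le C_l\jb\xi^{-l}$ and (\ref{norms}), this proves a).

For b), let $\zeta=\Phi-\tilde\Phi$. Then
\[
\|2\re(e_0\zeta)\|_{\ell^2}^2=2\|\zeta\|_{\ell^2}^2+2\re\Bigl(e_0^Te_0\sum_n\zeta_n^2\Bigr).
\]
Here $T\to\infty$, $\ep\log T\to0$ and $|B_\ep|\to|W|$. The quantity $2\ep^{-1}\|\zeta\|_{\ell^2}^2$ is a Riemann sum in $\xi$ with mesh $r$, and it converges to the stated integral.

In the second term, $\zeta_n^2$ is $e^{2i\theta}$ times a sequence of total variation $O(h^2T^\eta)$. On its support, which has length less than $t$, $|\theta_{xx}|$ is comparable with $1/t$. Van der Corput's second derivative test bounds the partial sums of $e^{2i\theta}$ by $Ct^{1/2}$. Summation by parts gives $\sum_n\zeta_n^2=O(hT^\eta)=o(\ep)$.
\end{proof}

\subsection{The differential equation}

The continuum limit of (\ref{dnls}) is (\ref{nls}). The uncorrected packet $\ep Ae^{i\theta_0}$ equals $\tilde\Phi$, up to the negligible effect of the cutoff, if we take $\tilde\gamma=\gamma_0$ and let $\tilde\omega$ be the quadratic Taylor polynomial of $\omega$. The comparison of phases above therefore applies to $a=\ep A(X,T)$, with $p=3$ and $\alpha=-\omega'''(k_0)/6$.

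Since $\ep+\ep\log T\le\ep T=\ep^3t$, the relative error of the differential NLSE is $O(\ep^3t)$. This equation is thus valid for $t=o(\ep^{-3})$. If $\omega'''(k_0)\ne0$ and $A\ne0$, it fails at times of order $\ep^{-3}$. By (\ref{Phi}), it still gives the correct modulus of the envelope at all later times.

\section{CONCLUSIONS}

For radiative envelopes, the multiscale reduction of the biatomic chain holds with a uniform relative error $O(\ep)$ on an unbounded time interval. This includes the chain in continuous time, for which it goes beyond the scale $\ep^{-2}$ of \cite{ccps}. There is also a quantitative reason to keep the reduced equation discrete, as proposed in \cite{cl}. A local difference equation can follow the packet up to any prescribed power of $1/\ep$, while the differential NLSE in general stops at $\ep^{-3}$.

The results have three limitations. Envelopes containing solitons are not covered, although the finite time theorems allow them. The solutions valid for all times have prepared initial data, and stability under perturbation of these data is proved only for polynomial times. Finally, we exclude resonant carriers, in particular optical waves which can decay into two acoustic waves.

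\appendix
\section{Auxiliary Proofs}

\subsection{Proof of Proposition \ref{nonres}}

Let $f(y)=(2/\tau)\arcsin(\frac12\tau\Omega\sin y)$. Then $\omega_-=f(\vartheta)$ and $\omega_+=f(\frac\pi2-\vartheta)$, with $0\le\vartheta<\pi/4$. For $0<b<1$ and $0<y<\pi$,
\[
\frac{d^2}{dy^2}\arcsin(b\sin y)=-\frac{b(1-b^2)\sin y}{(1-b^2\sin^2y)^{3/2}}<0 .
\]
So $f$ is increasing and strictly concave on $[0,\pi/2]$, with $f(0)=0$; this is also true for $\tau=0$. Likewise $\vartheta$ and $\omega_-$ are strictly concave on $[0,2\pi]$ and vanish at its ends. All three functions are therefore strictly subadditive for nonzero arguments. We also have $|\vartheta'|\le\vartheta'(0+)$ and $0\le f'(y)<f'(0)$ for $y>0$. This gives $|c|<c_s$.

Now assume the bounds on $\rho$ and $\tau$. If (N3) fails for a carrier with $\omega_0\ne0$, three points of $\Sigma$, none of them the origin, add up to zero. The bound on $\tau$ gives $3\tau\omega_+<2\pi$, so the frequencies add up to zero as real numbers. After changes of sign we get
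\[
\omega_i(k+k')=\omega_j(k)+\omega_l(k'),
\]
with three positive terms. Write $\vartheta_1,\vartheta_2,\vartheta_3$ for the values of $\vartheta$ at $k,k',k+k'$. There are four cases.

{\bf a)} If $i=-$, all three waves are acoustic. This contradicts the strict subadditivity of $\omega_-$.

{\bf b)} If all three are optical, it contradicts $f(\pi/2)<2f(\pi/4)$.

{\bf c)} If $i=j=+$ and $l=-$, then $0<\vartheta_1-\vartheta_3\le\vartheta_2$. Hence
\[
f(\tfrac\pi2-\vartheta_3)<f(\tfrac\pi2-\vartheta_1)+f(\vartheta_1-\vartheta_3)\le f(\tfrac\pi2-\vartheta_1)+f(\vartheta_2),
\]
which is again a contradiction.

{\bf d)} Let $i=+$ and $j=l=-$, with $k,k'\in(0,2\pi)$. Since $\rho<\sqrt3/2<\cos\vartheta$, we have $\sin\vartheta(k)\le\frac12|\sin\frac k2|$, with strict inequality for $k\ne0$. With $y=(k+k')/4$,
\[
(\sin\vartheta_1+\sin\vartheta_2)^2+\sin^2\vartheta_3<\sin^2y+\tfrac14\sin^22y=1-\cos^4y\le1 .
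\]
Thus $\cos\vartheta_3>\sin\vartheta_1+\sin\vartheta_2$. As $\arcsin$ is increasing and superadditive, $\omega_+(k+k')>\omega_-(k)+\omega_-(k')$. This excludes the last case and proves (N3).

By analyticity, (N1) fails at most on a discrete set. For a given $j\ge2$ the same is true of (N2), unless $j\omega(k)\pm\omega_i(jk)$ is constant for small $k>0$. In that case $|\omega'(k)|=|\omega_i'(jk)|$. Since $\omega_-'(0+)=c_s$ and $\omega_+'(0)=0$, the branch $i$ must be that of the carrier. Iterating $k\mapsto k/j$ then shows that $|\omega'|$ is constant near $0$, which is false. \qed

\subsection{Proof of Lemma \ref{env}}

{\bf a)} Solve the equation with $b=0$ at $T=T_2$. The $L^2$ identity gives
\[
T\Bigl|\frac d{dT}\|b\|_2\Bigr|\le|\gamma_0|\sup|B|^2\,\|b\|_2+\|F\|_2 .
\]
Hence $\|b\|_2\le CT^{-a+\eta}$ for $T\le T_2$, uniformly in $T_2$.

The function $\xi^l\partial_\xi^\alpha b$ satisfies the same equation with additional sources. These contain fewer derivatives of $b$, or a lower power of $\xi$, and their coefficients are $O(T^\eta)$. Induction on $l$, and for each $l$ on $\alpha$, gives the same bound for all these functions. We let $T_2\to\infty$ and use Sobolev's inequality. The derivatives in $T$ are recovered from the equation.

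{\bf b)} The function $We^{-i\gamma_0|W|^2\log T}$ satisfies (\ref{lens}) up to $T^{-1}\cL$. A residual in $T^{-j}\cL$, $j\ge1$, is improved to one in $T^{-j-1}\cL$ by a correction (\ref{odesol}) with $V=W$, $\gamma=\gamma_0$ and $\cK=2\gamma_0$. For any integer $a$ we thus find $B_a$, with the required asymptotics and with residual in $T^{-a-1}\cL$.

Write $B=B_a+b$ and use Duhamel's formula from $T_2\le\infty$, with zero data for $b$. The free flow is unitary and commutes with $\partial_\xi$. Consider the unit ball of the norm
\[
\sup_{T_1\le T\le T_2}T^a\bigl(\|b\|_2+T^{-1/2}\|b_\xi\|_2\bigr).
\]
As $T_1\to\infty$, the Lipschitz constant on this ball is at most $C|\gamma_0|\sup|W|^2/(a-\frac12)+o(1)$, with $C$ absolute. The image of $0$ has norm $o(1)$. Choosing first $a$ and then $T_1$ large, we obtain a contraction, uniformly in $T_2$.

For finite $T_2$ the solutions are Schwartz functions, and the induction in a) applies to them. By the Gagliardo--Nirenberg inequalities, the terms nonlinear in $b$ only add $o(1)$ to the coefficient of the highest derivative. Letting $T_2\to\infty$ gives a solution with $b\in T^{-1}\cL$ on $T\ge T_1$. It extends to $T\ge1/2$, because the cubic NLSE on the line is globally well posed in the Schwartz class for both signs.

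{\bf c)} After a rescaling, and a complex conjugation if $\mu<0$, the equation is $iA_T+A_{XX}=2|A|^2A$. We use two published results. First, the map from the initial datum to the reflection coefficient $\mathsf r$ is injective, and it sends Schwartz functions to Schwartz functions with $\sup|\mathsf r|<1$ \cite{bc,dz}. Second, Deift and Zhou \cite{dz} proved that, uniformly in $X$,
\[
A=T^{-1/2}\mathsf a(z)\,e^{iX^2/4T-i\mathsf n(z)\log2T}+o(T^{-1/2}),\qquad z=\frac X{2T}.
\]
Here $\mathsf n=-\frac1{2\pi}\log(1-|\mathsf r|^2)$, $|\mathsf a|^2=\mathsf n/2$ and, with Euler's Gamma function,
\[
\arg\mathsf a(z)=\arg\mathsf r(z)+\frac\pi4+\arg\Gamma(i\mathsf n(z))+\frac1\pi\int_{-\infty}^z\log(z-z')\,d\log(1-|\mathsf r(z')|^2).
\]
The quotient $\mathsf n/|\mathsf r|^2$ and the function $\arg\Gamma(i\mathsf n)=\arg\Gamma(1+i\mathsf n)-\pi/2$ are smooth in $|\mathsf r|^2$. The integral is smooth, with derivatives of at most polynomial growth. Hence $\mathsf a$ is a Schwartz function. It also determines $|\mathsf r|$, and then $\mathsf r$.

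By b) there is a radiative solution with profile $W(\xi)=\mathsf a(\xi/2)2^{-i\mathsf n(\xi/2)}$. It is a Schwartz solution with the same leading asymptotics as $A$. It therefore has the same reflection coefficient, and equals $A$. \qed

\begin{thebibliography}{99}

\bibitem{bc} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.

\bibitem{campa} A. Campa, A. Giansanti, A. Tenenbaum, D. Levi and O. Ragnisco, Quasisolitons on a diatomic chain at room temperature, Phys. Rev. B 48 (1993), 10168.

\bibitem{cl} G. A. Cassatella Contra and D. Levi, Discrete multiscale analysis: a biatomic lattice system, J. Nonlinear Math. Phys. 17 (2010), 357--377; arXiv:1011.4610.

\bibitem{ccps} M. Chirilus-Bruckner, C. Chong, O. Prill and G. Schneider, Rigorous description of macroscopic wave packets in infinite periodic chains of coupled oscillators by modulation equations, Discrete Contin. Dyn. Syst. Ser. S 5 (2012), 879--901.

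\bibitem{dz} P. Deift and X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, Comm. Pure Appl. Math. 56 (2003), 1029--1077.

\bibitem{de} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 1--61.

\bibitem{fpu} E. Fermi, J. Pasta and S. Ulam, Studies of nonlinear problems, Los Alamos report LA-1940, 1955.

\bibitem{gm} J. Giannoulis and A. Mielke, The nonlinear Schr\"odinger equation as a macroscopic limit for an oscillator chain with cubic nonlinearities, Nonlinearity 17 (2004), 551--565.

\bibitem{hj} Y. Hong and J. Jang, Long-time Korteweg--de Vries approximation for the Fermi--Pasta--Ulam--Tsingou system, arXiv:2609.30668.

\bibitem{it} M. Ifrim and D. Tataru, Testing by wave packets and modified scattering in nonlinear dispersive pde's, arXiv:2204.13285.

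\bibitem{ka} L. A. Kalyakin, Asymptotic decay of a one-dimensional wave packet in a nonlinear dispersive medium, Math. USSR Sb. 60 (1988), 457--483.

\bibitem{km} M. Kawamoto and H. Mizutani, Modified wave operators for the defocusing cubic nonlinear Schr\"odinger equation in one space dimension with large scattering data, arXiv:2506.01871.

\bibitem{lm} J. Leon and M. Manna, Multiscale analysis of discrete nonlinear evolution equations, J. Phys. A 32 (1999), 2845.

\bibitem{lp} D. Levi and M. Petrera, Discrete reductive perturbation technique, J. Math. Phys. 47 (2006), 043509.

\bibitem{ls} H. Lindblad and A. Soffer, Scattering and small data completeness for the critical nonlinear Schr\"odinger equation, Nonlinearity 19 (2006), 345--353.

\bibitem{oz} T. Ozawa, Long range scattering for nonlinear Schr\"odinger equations in one space dimension, Comm. Math. Phys. 139 (1991), 479--493.

\bibitem{s98} G. Schneider, Justification of modulation equations for hyperbolic systems via normal forms, NoDEA Nonlinear Differential Equations Appl. 5 (1998), 69--82.

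\bibitem{s10} G. Schneider, Bounds for the nonlinear Schr\"odinger approximation of the Fermi--Pasta--Ulam system, Appl. Anal. 89 (2010), 1523--1539.

\bibitem{zk} N. J. Zabusky and M. D. Kruskal, Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states, Phys. Rev. Lett. 15 (1965), 240--243.

\end{thebibliography}

\end{document}
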